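# The first disk containing a query point: optimal preprocessing, and logarithmic queries for arbitrary priorities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaminker and Sharir showed that the largest of $n$ disks containing a query point can be found in $O(\log n)$ time with $O(n)$ space, after $O(n\log^3 n)$ preprocessing. We reduce the preprocessing to $O(n\log n)$ deterministic time, which is optimal, and extend the result to homothets of a convex body. We also treat disks with arbitrary priorities and, more generally, halfspace maximum queries in $\mathbb R^3$. For these we obtain the optimal query time $O(\log n)$ with $O(n\log n)$ space. The best previous query time with this space was $O(\log^{3/2}n)$.

## 1. Introduction

We are given $n$ closed disks in the plane and wish to find the largest one containing a query point. Augustine et al. [2] achieved $O(\log^2 n)$ query time with $O(n\log n)$ space. Kaminker and Sharir [11] achieved $O(\log n)$ query time with $O(n)$ space and $O(n\log^3n)$ preprocessing, and asked whether the preprocessing can be reduced. Combined with work of Kaplan and Sharir [12], their structure gives the same bounds for finding the largest disk that contains a query point and is empty of $n$ given points. We know of no later improvement of these bounds.

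Kaminker and Sharir also point to the more general problem in which the priority of a disk is arbitrary. By lifting, this is an instance of the *3D halfspace maximum* problem: store weighted points in $\mathbb R^3$ so as to find the heaviest point in a query halfspace. The folklore solution takes $O(n\log n)$ space and $O(\log^2n)$ query time. The best bound we know is due to Afshani, Nekrich and Staals [1], who reduced the query time to $O(\log^{3/2}n)$ with the same space.

We improve all three results.

**Theorem 1.** *Fix a compact convex semialgebraic set $C\subset\mathbb R^2$ with nonempty interior, for example a disk. Any $n$ positive homothets of $C$ can be preprocessed deterministically in $O(n\log n)$ time and $O(n)$ space so that the largest one containing a query point, if any, is found in $O(\log n)$ time. Ties in size may be broken in any prescribed order, and no general position is assumed.*

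For disks, all three bounds are optimal (Section 2.5).

**Corollary 2.** *A set $X$ of $n$ points in the plane can be preprocessed deterministically in $O(n\log n)$ time into a structure of size $O(n)$ that finds, in $O(\log n)$ time, a largest disk containing a query point and having no point of $X$ in its interior, or reports that there are arbitrarily large such disks.*

**Theorem 3.** *Halfspace maximum queries on $n$ weighted points in $\mathbb R^3$ can be answered in $O(\log n)$ worst-case time by a structure of size $O(n\log n)$, built in $O(n\log^2n)$ expected time. The same bounds hold for finding the disk of highest priority containing a query point, among $n$ disks with arbitrary priorities.*

| Problem | Source | Space | Query | Preprocessing |
|---|---|---|---|---|
| Largest disk; largest empty disk | [11, 12] | $O(n)$ | $O(\log n)$ | $O(n\log^3 n)$ |
| | here | $O(n)$ | $O(\log n)$ | $O(n\log n)$ |
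| Arbitrary priorities; 3D halfspace maximum | [1] | $O(n\log n)$ | $O(\log^{3/2} n)$ | not compared |
| | here | $O(n\log n)$ | $O(\log n)$ | $O(n\log^2 n)$ expected |

Theorem 3 uses superlinear space, so it does not subsume Theorem 1. The two proofs are independent.

**Methods and credit.** Theorem 1 keeps the idea of [11] that, for each of a few directions, an object need only contribute $O(1)$ arcs to a map that is searched by ray shooting. We use a different map, built together with an adaptive partition of the plane into rectangles.

Theorem 3 uses a form of fractional cascading [7] in which the cascaded samples are planar separators, an idea of Iacono and Nekrich [10]. As in [1], we use the fact that a halfspace meeting a simplex contains one of its vertices. We certify that a point lies in a polytope by four vertices whose hull contains it, as in Chan's polytope intersection algorithm [5]. The main new steps are a constant-time transfer of such certificates (Lemma 9) and a two-parameter cascade that can continue after the query point leaves a polytope (Lemma 10).

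**Model.** We use the real RAM without the floor function. As usual, algebraic operations on a constant number of objects of constant description complexity take $O(1)$ time. For disks, square roots suffice. Logarithms are to base 2.

We use the following standard consequence of sweeping with persistent search trees [14].

**Point location.** Any $m$ pairwise disjoint planar semialgebraic sets of constant description complexity can be preprocessed in $O(m\log m)$ time and $O(m)$ space so that the set containing a query point is found in $O(\log m)$ time. If the sets are graphs of continuous functions on intervals, the same bounds hold for finding the first set met by the closed upward ray from the query point. Open and closed ends are handled by keeping one version of the tree for each event abscissa and one for each open slab.

## 2. Largest homothets

Sort the homothets as $D_1,\dots,D_n$, with ratios $r_1\ge\dots\ge r_n>0$ and ties in the prescribed order. A query asks for the least $i$ with $q\in D_i$.

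### 2.1 Charts

A *chart* of $C$ is an affine coordinate system, together with a concave, strictly decreasing function $g:\mathbb R\to\mathbb R$, such that
$$C\cap[-3,3]^2=\{(x,y)\in[-3,3]^2: y\le g(x)\}.$$
Its *core* is $[-1,1]^2$.

**Lemma 4.** *$C$ is covered by the cores of finitely many charts, each with semialgebraic $g$.*

*Proof.* By compactness it suffices to find, for each $z\in C$, a chart with origin $z$. If $z$ is interior, scale so that $[-3,3]^2\subset C$ and take $g(x)=6-x$.

Let $z$ be a boundary point. Choose coordinates with origin $z$ in which $(-1,0)$ and $(0,-1)$ are interior points of $C$. The function $\gamma(x)=\max\{y:(x,y)\in C\}$ is concave on a neighborhood of $[-1,0]$, and $\gamma(-1)>0=\gamma(0)$. Choose $\eta\in(0,1)$ so small that $[-\eta,\eta]\times\{-1\}$ lies in the interior of $C$ and $\gamma(-\eta)<\gamma(-1)$.

By concavity, the one-sided derivatives of $\gamma$ on $[-\eta,\eta]$ are finite and negative. A point $(x,y)\in[-\eta,\eta]^2$ lies in $C$ exactly when $y\le\gamma(x)$. Extend $\gamma|_{[-\eta,\eta]}$ to $\mathbb R$ by its tangent rays at the two ends, and scale the coordinates by $3/\eta$. ∎

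The charts depend only on $C$, so there are $O(1)$ of them. We build one structure per chart. Fix a chart, write $D_i=(a_i,b_i)+r_iC$ in its coordinates, and put
$$Q_i=(a_i,b_i)+r_i[-1,1]^2,\qquad Q_i^+=(a_i,b_i)+r_i[-3,3]^2,$$
$$u_i(x)=\frac{x-a_i}{r_i},\qquad f_i(x)=b_i+r_i\,g(u_i(x)).$$
Inside $Q_i^+$, the set $D_i$ is given by $y\le f_i(x)$. Our structure will return at most one candidate index, with the following guarantee.

> (∗) If $i$ is the least index with $q\in D_i$, and $q\in Q_i$, then the candidate is $i$.

By Lemma 4, every point of $D_i$ lies in $Q_i$ for some chart. So Theorem 1 follows by querying all charts and returning the least candidate whose homothet contains $q$.

**Lemma 5.** *Let $j<i$ and suppose $f_i(x)\le f_j(x)$. If $u_i(x)\le u_j(x)$, then $f_i\le f_j$ on $(-\infty,x]$. Otherwise $f_i\le f_j$ on $[x,\infty)$. In particular, $\{f_i>f_j\}$ is an interval.*

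*Proof.* Since $r_i\le r_j$, the function $u_i-u_j$ is nondecreasing. The right derivative of $f_i-f_j$ is $g'_+(u_i)-g'_+(u_j)$, and $g'_+$ is nonincreasing. Hence $f_i-f_j$ is nondecreasing on $(-\infty,x]$ in the first case, and nonincreasing on $[x,\infty)$ in the second. ∎

### 2.2 A partition into rectangles

We maintain a partition of the plane into *cells* $(x_0,x_1]\times(y_0,y_1]$, possibly unbounded. Initially there is one cell. In step $i$, for $i=1,\dots,n$, we trim every cell that meets $Q_i$ as follows.

1. If $x_0<a_i-3r_i$, cut the cell at $x=a_i-2r_i$ and continue with the right part.
2. If $x_1>a_i+3r_i$, cut it at $x=a_i+2r_i$ and continue with the left part.
3. Do the same in the $y$-direction, with $b_i$ in place of $a_i$.

All parts remain cells of the partition. The parts that meet $Q_i$ are the *active cells* of step $i$. They cover $Q_i$ and are contained in $Q_i^+$.

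**Lemma 6.** *Each step has at most 9 active cells and makes at most 36 cuts. All steps can be carried out in $O(n\log n)$ total time and $O(n)$ space.*

*Proof.* In step $i$, both parts of a cut have extent at least $r_i$ in the coordinate being cut. For the outer part this follows from the condition for cutting. For the inner part it holds because that part still meets $Q_i$. As the ratios are nonincreasing, all cells have width and height at least $r_i$ when step $i$ begins.

A half-open interval of length at least $r_i$ that meets $[a_i-r_i,a_i+r_i]$ contains one of $a_i-r_i$, $a_i$, $a_i+r_i$. Therefore every cell meeting $Q_i$ contains one of the nine *probes* $(a_i,b_i)+r_i\{-1,0,1\}^2$. This proves the counts, and shows that it suffices to keep track of the cell of each of the $9n$ probes.

Each cell has a record holding its probes in two doubly linked lists, sorted by $x$ and by $y$. Each probe points to its record and to its list entries. When a record is created with $M$ probes, we also build a static, perfectly balanced tree over each list.

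To cut a cell, we scan the appropriate list alternately from both ends, as in [4]. This finds the side with fewer probes, say $s$ of them, in $O(1+s)$ time. We unlink these probes, and the other side inherits the record.

If $s>0$, we must also sort the $s$ probes in the other coordinate. Mark their leaves in the corresponding tree and mark all ancestors, stopping each ascent at an already marked node. Then traverse and unmark the marked subtree. It has at most $\min(2^d,s)$ nodes at depth $d$. Since $s\le M/2$, its size is $O(s\log(M/s))$. This bound also covers creating the new record.

Charge $O(\log(M/s))$ to each moved probe. The probe passes from trees with $M$ leaves to trees with $s$ leaves, so its charges telescope to $O(\log n)$.

To keep the space linear, rebuild the trees of a record whenever half of their probes have left. This costs $O(1)$ per departure and only decreases $M$. ∎

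### 2.3 The covered part of a cell

Let $Z_i$ be the intersection of $D_i$ with the union of the active cells of step $i$. Then
$$D_i\cap Q_i\subseteq Z_i\subseteq D_i. \tag{1}$$

Cells are only refined, so a current cell $R=(x_0,x_1]\times(y_0,y_1]$ is contained in or disjoint from each earlier active cell. Hence the part of $R$ covered by the sets $Z_j$ inserted so far is
$$\{(x,y)\in R:y\le F_R(x)\}.$$
Here $F_R$ is the maximum of $f_j$ over the inserted $j$ for which $R$ lies in an active cell of step $j$. It is either identically $-\infty$, or continuous and strictly decreasing.

Thus $(x_0,x_1]$ splits into three consecutive intervals, each possibly empty:

- the *full* interval, where $F_R\ge y_1$;
- the *proper* interval, where $y_0<F_R<y_1$;
- the *bare* interval, where $F_R\le y_0$.

We store these intervals. We also store a partition of the proper interval into subintervals, called *pieces*, each labeled by an index $j$ with $F_R=f_j$ on the piece. The pieces are kept in a balanced search tree supporting split and concatenation. Every endpoint is marked open or closed.

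There are $O(n)$ operations of the following two kinds. Each creates $O(1)$ pieces and takes $O(\log n)$ time.

**Cutting a cell.** A vertical cut splits the tree at the given abscissa. For a horizontal cut at height $c$, we use monotonicity to find by binary search where $F_R$ passes $c$, and split the tree there. The upper cell receives the part with $F_R>c$, and the lower cell the part with $F_R<c$. The same position determines the new full and bare intervals.

**Inserting $f_i$ into an active cell $R$ of step $i$.** With $F_R$ denoting the function before the insertion, the newly covered region is
$$W_{i,R}=\{(x,y)\in R:F_R(x)<y\le f_i(x)\}.$$
Its projection onto the $x$-axis is
$$I=(x_0,x_1]\cap\{F_R<y_1\}\cap\{f_i>y_0\}\cap\{f_i>F_R\}.$$
The last set is an intersection of intervals by Lemma 5, and the two before it are intervals by monotonicity. So $I$ is an interval.

We compute $I$ as follows. It misses the full interval. On the bare interval it coincides with $\{f_i>y_0\}$, which is found in constant time. On the proper interval it coincides with $\{f_i>F_R\}$, and there we descend the tree.

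At a piece labeled $j$, we test in constant time whether $f_i>f_j$ somewhere on the piece. If so, the piece meets $I$. If not, Lemma 5, applied at any point of the piece, gives a side on which $f_i\le f_j\le F_R$ throughout, and we continue on the other side. The descent therefore finds a piece meeting $I$ if there is one. The pieces meeting $I$ are consecutive, so two more binary searches find the first and last of them.

Outside $I$ the representation does not change. Within $I$, the part where $f_i\ge y_1$ becomes full, and the rest becomes a single piece labeled $i$. This takes $O(1)$ splits and concatenations.

### 2.4 Proof of Theorem 1

For each nonempty region $W_{i,R}$, record its *cap*: the graph of $\min(f_i,y_1)$ over $I$, labeled $i$. There are at most $9n$ caps, and each is the graph of a continuous function of constant description complexity.

The regions of step $i$ partition $Z_i\setminus\bigcup_{j<i}Z_j$, so all regions are pairwise disjoint. Each cap lies in its own region, so the caps are pairwise disjoint as well. Preprocess them for upward ray shooting. The candidate for $q$ is the label of the first cap met by the closed upward ray from $q$.

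To verify (∗), let $i$ be least with $q\in D_i$, and suppose $q\in Q_i$. By (1), $q$ lies in $Z_i$ and in no earlier $Z_j$. So $q\in W_{i,R}$ for some $R$. The vertical segment from $q$ up to the cap of $W_{i,R}$ lies in $W_{i,R}$, and hence meets no other cap. The candidate is therefore $i$.

Each chart takes $O(n\log n)$ preprocessing time, $O(n)$ space and $O(\log n)$ query time. ∎

### 2.5 Optimality

For $n$ disjoint disks, every disk is a possible answer. So linear space is needed, and a computation tree answering queries has depth $\Omega(\log n)$. The preprocessing bound is also tight.

**Proposition 7.** *Fix $\varepsilon\in(0,1)$. In the algebraic computation tree model, any structure for largest-disk queries with query time $O(n^{1-\varepsilon})$ needs $\Omega(n\log n)$ preprocessing time.*

*Proof.* Let $m=\lceil n^\varepsilon\rceil$. Given $x\in\mathbb R^n$, preprocess the unit disks centered at the points $(x_i,0)$. Query the points $(3j,0)$ for $1\le j\le m$, and accept if none of them lies in a disk.

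We accept exactly when every $x_i$ avoids the $m$ disjoint intervals $[3j-1,3j+1]$. The accepted set therefore has $(m+1)^n$ connected components. By Ben-Or's theorem [3], deciding membership in a subset of $\mathbb R^n$ with $\kappa$ components takes $\Omega(\log\kappa)-O(n)$ steps, which here is $\Omega(n\log n)$. The queries account for only $O(n)$ steps. ∎

### 2.6 Proof of Corollary 2

The division into Voronoi vertices and Voronoi edges is due to Kaplan and Sharir [12]. We include an argument for the edges in order to establish the preprocessing time.

If $q$ is not interior to the convex hull of $X$, there are arbitrarily large empty disks containing $q$. This can be tested in $O(\log n)$ time. Otherwise the radii of such disks are bounded, and an optimal disk $D$ exists by compactness. Its boundary contains at least two points of $X$, since otherwise it could be dilated slightly.

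If the boundary contains at least three points of $X$, then $D$ is one of the $O(n)$ Delaunay disks. We store these using Theorem 1.

Suppose it contains exactly two points $a,b$. Then the center lies in the relative interior of their Voronoi edge $e$. Slide the center slightly along $e$ away from the line $ab$; if the center is on that line, either direction is allowed. The disk stays empty and its radius grows. It also retains $q$ if $q$ is interior to $D$, or if $q$ lies in the closed halfplane of $ab$ into which we move. By optimality, $q$ must lie on the open minor arc $ab$, so $\pi/2<\angle aqb<\pi$. The open wedge $aqb$ therefore contains one of the four axis directions $w$.

For a Voronoi edge $e$ with sites $a,b$ and an axis direction $w$, let $L(e,w)$ be the set of points $q$ such that:

- $a,b,q$ are not collinear, and their circumcenter lies in the relative interior of $e$;
- $w$ points from $q$ into the open wedge $aqb$.

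If $q\in L(e,w)$, then the triangle $abq$ is a face of the Delaunay subdivision of $X\cup\{q\}$. Its interior contains $q+\delta w$ for all small $\delta>0$. Only one face can have this property, so for fixed $w$ the sets $L(e,w)$ are pairwise disjoint.

There are $O(n)$ such sets, each of constant description complexity. Four point location structures thus give at most four further candidates, each an empty disk containing $q$. We return the largest candidate. The Voronoi diagram and all the structures are built in $O(n\log n)$ time. ∎

## 3. Arbitrary priorities

### 3.1 Normal form

After sorting by priority, both problems of Theorem 3 have the following form. Given $w_0,\dots,w_{n-1}\in\mathbb R^4$, find the least $i$ with $\langle w_i,p\rangle\ge0$ for a nonzero query vector $p$. For a weighted point $s\in\mathbb R^3$, take $w=(s,1)$ and let $p$ list the coefficients of the query halfspace. For a disk with center $(a,b)$ and radius $r$, and a query point $(x,y)$, take
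$$w=(2a,\,2b,\,-1,\,r^2-a^2-b^2),\qquad p=(x,\,y,\,x^2+y^2,\,1).$$

Scale $p$ onto the boundary of $[-1,1]^4$ and treat the eight facets separately. The query is now a point $q$ in a cube in $\mathbb R^3$, and each $w_i$ is an affine function of $q$. Among constant functions, only the first nonnegative one matters, and we store it separately.

Choose a vertical direction parallel to none of the zero planes of the other functions. Treat separately those that increase upward and those that decrease upward. Up to reflection, the task is then to find the first plane passing through or above $q$.

Finally, apply a symbolic perturbation [15]. Raise all planes infinitesimally, and then put them in general position by a much smaller perturbation. The answer is now the first plane strictly above $q$, and no query point lies on a plane. Every predicate we use is the sign of a bounded-degree polynomial in $q$ and $O(1)$ planes, so this costs only a constant factor.

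Call the closed halfspace above an input plane a *constraint*. We seek the first constraint violated by $q$. Fix an upright box $\Omega$ that contains the query cube and whose top face is strictly above all the planes. For a set $S$ of constraints, let
$$P(S)=\Omega\cap\bigcap_{H\in S}H.$$

This is a three-dimensional polytope of complexity $O(m)$, where $m=|S|+2$. It can be computed in $O(m\log m)$ time. Triangulate each of its lower facets from its lexicographically smallest vertex, project the triangles vertically, and build a point location structure. We call the result the *membership structure* of $S$. It has size $O(m)$. In $O(\log m)$ time it finds a triangle vertically aligned with a given point of $\Omega$, and thereby decides whether that point lies in $P(S)$.

### 3.2 Passing from one polytope to another in constant time

A point $u\in\Omega$ *sees* a facet of $P(S)$ if it violates the inequality of that facet. Facets on the boundary of $\Omega$ are never seen.

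**Lemma 8.** *There is an absolute constant $c$ with the following property. Every set $S$ of constraints has a subset $B(S)$, with $|B(S)|\le|S|/8$, such that for each $u\in P(B(S))$ the facets of $P(S)$ seen by $u$ have at most $c$ vertices in total, counted with multiplicity. The subset can be computed in $O(m\log m)$ time, where $m=|S|+2$.*

*Proof.* Let $k\le|S|$ be the number of facets not on the boundary of $\Omega$. If $k=0$, take $B(S)=\emptyset$. Otherwise $P(S)$ has at most $3(k+6)-6\le15k$ edges, so the sizes of its facets sum to at most $30k$. Among the $k$ facets, mark those with more than 480 vertices. There are at most $k/16$ of them.

The adjacency graph of the $k$ facets is planar. By the planar separator theorem [13], for any $\rho$ one can delete $O(k/\sqrt\rho)$ of its vertices, in $O(k\log k)$ time, so that every remaining component has at most $\rho$ vertices. Choose a constant $\rho$ for which at most $k/16$ are deleted, and mark those facets too. Let $B(S)$ consist of the constraints of the marked facets.

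The facets seen from a point form a connected set in the adjacency graph. Indeed, under polarity they correspond to the vertices of a polytope that lie in an open halfspace, and such vertices induce a connected subgraph. A point $u\in P(B(S))$ sees no marked facet. It therefore sees at most $\rho$ facets, each with at most 480 vertices. ∎

Fix one rule for computing $B(S)$. A *witness* for $q$ in $S$ is a set of at most four vertices of $P(S)$ whose convex hull contains $q$. By Carathéodory's theorem, a witness exists exactly when $q\in P(S)$.

**Lemma 9 (transfer).** *Suppose $B(T)\subseteq S$, and let $m=|S|+|T|+2$. In $O(m\log m)$ time we can build a table of size $O(m)$ with the following property. Given a witness for $q$ in $S$, we can decide in $O(1)$ time whether $q\in P(T)$, and if so produce a witness for $q$ in $T$.*

*Proof.* For each vertex $u$ of $P(S)$ we store a set $V(u)$ of $O(1)$ vertices of $P(T)$.

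- If $u\in P(T)$, then $V(u)$ is a witness for $u$ in $T$.
- If $u\notin P(T)$, then $V(u)$ consists of all vertices of the facets of $P(T)$ seen by $u$. We also store the constraints of these facets. Since $u\in P(S)\subseteq P(B(T))$, Lemma 8 bounds both lists by a constant.

To compute the entry for $u$, find the triangle aligned with $u$ in the membership structure of $T$. If $u$ is on or above it, then $u$ lies in the hull of its three vertices and the four top corners of $\Omega$. All seven are vertices of $P(T)$, and we extract a witness from them. Otherwise $u$ sees the facet containing the triangle, and a graph search finds all the seen facets in $O(1)$ time.

Now let $U$ be a witness for $q$ in $S$. If $q\notin P(T)$, then $q$ sees a facet of $P(T)$. By convexity, some $u\in U$ sees the same facet. So testing $q$ against the constraints stored at the points of $U$ decides whether $q\in P(T)$.

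Suppose $q\in P(T)$, and let $V=\bigcup_{u\in U}V(u)$. We claim that $q\in\operatorname{conv}V$. If not, there is a linear function $\varphi$ with $\varphi(v)<\varphi(q)$ for all $v\in\operatorname{conv}V$. Some $u\in U$ satisfies $\varphi(u)\ge\varphi(q)$. Then $u\notin\operatorname{conv}V(u)$, and so $u\notin P(T)$.

The segment from $q$ to $u$ leaves $P(T)$ at a point $z$ of a facet seen by $u$. Hence $z\in\operatorname{conv}V(u)$. But $\varphi(z)\ge\varphi(q)$, a contradiction.

Since $|V|=O(1)$, we find a witness by trying all subsets of $V$ of size at most four. ∎

We say that the transfer *fails* if $q\notin P(T)$. The lemma applies in particular when $T\subseteq S$, and in that case the transfer never fails.

### 3.3 Searching a prefix

Let $h=\lceil\log(n+1)\rceil$. Take a complete binary tree with leaves $0,\dots,2^h-1$, and put constraint $i$ at leaf $i$ for $i<n$. The *block* of a node is the set of constraints in its subtree.

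For $0\le t\le n$, let $v_j$ be the ancestor of leaf $t$ at height $j$. For $0\le j<h$, let $A_j$ be the block of the left sibling of $v_j$, or $\emptyset$ if $v_j$ is a left child. The sets $A_{h-1},\dots,A_0$, in this order, partition the constraints of index less than $t$.

**Lemma 10.** *There is a structure of size $O(n\log n)$, built in $O(n\log^2 n)$ time, that does the following in $O(\log n)$ time. Given $q\in\Omega$ and $t$, it finds the largest $\ell$ such that $q$ violates a constraint of $A_\ell$, or reports that there is none.*

*Proof.* **The sets.** For $0\le\ell\le h$ and $-1\le j\le\ell$, define
$$S(j,\ell)=\begin{cases}
\emptyset & \text{if } \ell=h,\\
A_\ell\cup S(j,\ell+1) & \text{if } j=\ell<h,\\
B\big(S(j+1,\ell)\big)\cup S(j,\ell+1) & \text{if } j<\ell<h.
\end{cases}$$
Downward induction on $j+\ell$ gives
$$S(j,\ell)\subseteq A_\ell\cup\dots\cup A_{h-1} \tag{2}$$
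and
$$|S(j,\ell)|\le 2^{2j-\ell+1}. \tag{3}$$
For (3), the second case of the definition gives size at most $2^\ell+2^\ell=2^{\ell+1}$. The third gives at most $\frac18\cdot2^{2j-\ell+3}+2^{2j-\ell}=2^{2j-\ell+1}$. In particular, $|S(-1,\ell)|<1$, so $S(-1,\ell)=\emptyset$ for every $\ell$.

**Storage.** For $j\ge0$, the set $S(j,\ell)$ depends only on $A_j,\dots,A_{h-1}$. It therefore depends on $t$ only through the node $v_j$. We store its polytope once, at $v_j$. The polytopes with $j=-1$ are stored at the leaves.

By (3), the polytopes at a node of height $j$ have total size $O(2^j+h)$. Summing over the tree gives $O(n\log n)$.

By the definition of the sets, Lemma 9 applies to the transfers
$$S(j,\ell)\to S(j,\ell+1)\quad(\ell<h),\qquad S(j,\ell)\to S(j+1,\ell)\quad(j<\ell<h).$$
We build tables for all of them. Transfers of the first kind go to a subset, so they never fail. Since a node has at most one parent and two children, each stored polytope takes part in $O(1)$ tables. The total size is $O(n\log n)$, and the construction time is $O(n\log^2n)$.

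**Query.** We maintain a pair $(j,\ell)$ and a witness for $q$ in $S(j,\ell)$. Start at $(-1,0)$, where the polytope is $\Omega$ and a witness is found among its corners. While $\ell<h$, proceed as follows.

1. If $j=\ell$, transfer to $(j,\ell+1)$.
2. Otherwise, attempt the transfer to $(j+1,\ell)$. If it fails, record $\ell$ and transfer the old witness to $(j,\ell+1)$ instead.

Return the last recorded value, or "none" if nothing was recorded. Each iteration takes constant time and increases $j+\ell$ by one. The query time is therefore $O(h)$.

**Correctness.** By (2), a value $\ell$ is recorded only if $q$ violates a constraint of some $A_k$ with $k\ge\ell$. So if no $A_k$ contains a violated constraint, nothing is recorded.

Otherwise let $\ell^*$ be the correct answer. No larger value is recorded. Consider the iteration in which $\ell$ increases from $\ell^*$ to $\ell^*+1$. It cannot use rule 1, because $S(\ell^*,\ell^*)\supseteq A_{\ell^*}$ and so $q$ has no witness in that set. It therefore uses rule 2 and records $\ell^*$. ∎

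### 3.4 Reduction to short lists

Lemma 10 identifies a block containing the answer, but this block may be large. A random sample lets us choose $t$ so that only a short list from the block is relevant.

**Lemma 11.** *Let $n$ be sufficiently large and $2\le K\le n$. In $O(n\log^2n)$ expected time we can build:*

- *a subset $N$ of at most $4n/K$ constraints;*
- *a family of lists of constraints, each of size $O(K\log n)$, with total size $O(n\log n)$;*
- *an auxiliary structure of size $O(n\log n)$.*

*A query is then answered by one query on $N$, at most one query on a single list, and $O(\log n)$ additional work.*

*Proof.* Build the structure of Lemma 10. Put each constraint in $N$ independently with probability $1/K$. For each block $A$, build the membership structure of $N\cap A$. For each of its triangles $\Delta$, form the list of constraints of $A$ violated by at least one vertex of $\Delta$.

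**Query.** Let $t$ be the index of the first constraint of $N$ violated by $q$, or $t=n$ if there is none. Apply Lemma 10. If no constraint before $t$ is violated, the answer is $t$, or "none" when $t=n$.

Otherwise we obtain a block $A$ that contains the answer and lies entirely before $t$. By the choice of $t$, we have $q\in P(N\cap A)$. The membership structure of $N\cap A$ gives a triangle $\Delta$ through or vertically below $q$. Any constraint violated by $q$ is violated by the point of $\Delta$ aligned with $q$, and hence by a vertex of $\Delta$. So the list of $\Delta$ contains the answer, and we query that list.

**Total size.** The Clarkson–Shor bound [8] for this canonical triangulation states that the expected total size of the lists of a block $A$ is $O(|A|+K)$. When $|A|<K$ it is also $O(|A|)$, because the expected number of triangles is then $O(1)$. So it is $O(|A|)$ in all cases. Summing over the blocks gives $O(n\log n)$.

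**Maximum size.** Each triangle vertex is one of $O(n^3)$ points determined by three planes, counting the faces of $\Omega$. Fix such a point and a block. If the point violates more than $6K\ln n$ constraints of the block, the probability that none of them is sampled is at most $n^{-6}$. There are $O(n^4)$ pairs of a point and a block. Hence, with probability $1-O(n^{-2})$, all lists have size at most $18K\ln n$.

By Markov's inequality, $|N|$ and the total list size each exceed four times their expectation with probability at most $1/4$. So all the size bounds hold simultaneously with constant probability. We repeat the construction until they do.

**Time.** For each constraint of $A$, taken in order of index, an extreme-vertex query [9] finds a violating vertex of $P(N\cap A)$, if there is one, in $O(\log n)$ time. The violating vertices induce a connected subgraph, and all vertices have degree three. A graph search therefore finds the others in time proportional to their number. Each triangle merges the lists of its three vertices. One attempt takes $O(n\log^2n)$ expected time in total. ∎

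### 3.5 Proof of Theorem 3

We apply Lemma 11 in three stages, each using the preceding stage for its sample $N$. Inputs of bounded size are searched directly.

**Stage 1: space and expected construction time $n\,2^{O((\log\log n)^2)}$.**

Take $K=n^{3/4}$, so that $|N|=O(n^{1/4})$. An arrangement of $m$ planes supports point location in $O(\log m)$ time after $O(m^3)$ preprocessing [6]. Labeling each cell with its answer takes $O(m^4)$ time. We can therefore store $N$ in $O(n)$ time and space.

For large $n$, every list has size at most $n^{4/5}$. Store the lists recursively. The query time satisfies
$$Q(n)\le Q(n^{4/5})+O(\log n),$$
so $Q(n)=O(\log n)$.

Let $\tau(n)$ bound the space and the expected construction time per constraint, over inputs of size at most $n$. Then
$$\tau(n)\le O(\log^2n)+O(\log n)\cdot\tau(n^{4/5}).$$
The recursion has depth $O(\log\log n)$, so $\tau(n)=2^{O((\log\log n)^2)}$.

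**Stage 2: space $O(n\log^{3/2}n)$.**

Take $K=2^{\sqrt{\log n}}$ and store $N$ by Stage 1. This takes $O(n)$ space and expected time.

A list of size $m$ now has $\log m=O(\sqrt{\log n})$. Store it in a balanced binary tree ordered by index, with a membership structure at each node. A query descends to the left child whenever that child contains a violated constraint, and to the right child otherwise. It then tests the leaf it reaches. This takes $O(\log^2m)=O(\log n)$ time.

The tree has size $O(m\log m)$ and is built in $O(m\log^2m)$ time. The lists have total size $O(n\log n)$. So the whole structure has size $O(n\log^{3/2}n)$, expected construction time $O(n\log^2n)$, and query time $O(\log n)$.

**Stage 3: space $O(n\log n)$.**

Take $K=\sqrt{\log n}$ and store $N$ by Stage 2. This takes $O(n\log n)$ space and $O(n\log^2n)$ expected time.

Each list now has size $O(\log^{3/2}n)$. Divide it into $O(\sqrt{\log n})$ groups of at most $\lceil\log n\rceil$ consecutive constraints, and build a membership structure for each group. Over all lists this takes $O(n\log n)$ space and $O(n\log n\log\log n)$ time.

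To query a list, test all its groups in $O(\sqrt{\log n}\,\log\log n)$ total time. Then scan the first group containing a violated constraint in $O(\log n)$ time.

The Stage 3 structure has size $O(n\log n)$, worst-case query time $O(\log n)$, and expected construction time $O(n\log^2n)$. By Section 3.1, a constant number of these structures solves either problem of Theorem 3. ∎

We leave open whether logarithmic query time with linear space is possible for arbitrary priorities.
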